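\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\swapnumbers
\numberwithin{equation}{subsection}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\cg}{\mathcal G}
\newcommand{\cl}{\mathcal L}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}

\begin{document}
\title{Weyl structures by Killing duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Cap and Slov\'ak characterized the pullbacks of a regular normal
Cartan connection along Weyl structures as the normal Weyl forms. We
give a short proof of their theorem. The required Weyl structure is
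obtained in one step, as a level set of the Killing dual of a real
one--form. No auxiliary Weyl structure, transformation formula, or
successive normalization is used. The correspondence with connections
on bundles of scales and the uniqueness of normal Cartan connections
follow as corollaries.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

A parabolic geometry is given by a Cartan connection $\om$ on a
principal bundle $\cg$ whose structure group $P$ is a parabolic
subgroup of a semisimple group. Explicit computations usually take
place on a smaller bundle $\cg_0$, whose structure group is the
reductive part $G_0$ of $P$. The passage between the two is provided
by the Weyl structures of \v Cap and Slov\'ak \cite{CSl}, which are the
equivariant sections $\si:\cg_0\to\cg$. See \cite{Alt, Ald, CGuo} for
their use in particular geometries. The basic result, \cite{CSl},
Theorem 4.4, says that the pullbacks $\si^*\om$ are exactly the {\em
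normal Weyl forms}, a class of one--forms defined in terms of the
structure on $\cg_0$ alone.

The original proof constructs one Weyl structure by gluing and
computes how $\si^*\om$ depends on $\si$. It then corrects $\si$ degree
by degree until the right connection is induced on a bundle of scales,
and it ends by comparing two curvatures in three separate cases, see
\cite{CSl}, 3.2, 3.9, 3.12, 4.2, and 4.4. A second route is available
from the book \cite{book}, Sections 3.1 and 5.2: one extends the given
form to a Cartan connection on $\cg_0\times_{G_0}P$ and quotes the
uniqueness theorem for normal Cartan connections. The work then lies
in that theorem. Its proof first identifies the two principal bundles,
and then alternates comparisons of curvatures with gauge
transformations, one degree at a time, cf.\ also \cite{Cap}. Thus both
routes start from an arbitrary choice and have to control a sequence
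of changes of it.

The proof below makes no such choice. A Weyl form $\tau$ determines the
real one--form $B(E,\tau)$, where $B$ is the Killing form and $E$ is the
grading element. Its pullback to $\cg$ equals $B(\ep,\om)$ for a unique
function $\ep:\cg\to\g$, and {\em the level set $\ep=E$ is the Weyl
structure we are looking for}. This observation replaces the gluing,
the transformation formulae, and all the corrections. One comparison
of curvatures, without cases, then finishes the proof.

The remaining ideas have earlier sources. Viewing Weyl structures as
lifts of the grading element, on the basis of Lemma \ref{orbit}, is
due to Calderbank, Diemer, and Sou\v cek \cite{CDS}. Related
descriptions by equivariant functions appear in \cite{Her, CM}. On the
homogeneous model, our duality is the familiar identification of a
semisimple orbit with a twisted cotangent bundle. The plan of matching
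the connections on a line bundle and then removing the lowest term of
the difference by Lie algebra cohomology is that of \cite{CSl}, and
the two curvatures are compared on a common pair of vector fields as in
\cite{book}, 3.1.10. Our contribution is to read off the lift of the
grading element directly from the given form.

Section \ref{2} fixes the notation and states the standard facts on
graded Lie algebras that we use. Section \ref{3} contains the
construction of Weyl structures in Theorem \ref{dual}. As a
by--product, we recover the description of the Cartan bundle from
\cite{CSl}, Theorem 3.12. The characterization is proved in Section
\ref{4}, under the same hypotheses as in \cite{CSl}. Apart from the
definitions, the complete argument consists of \ref{orbit},
\ref{dual}, and \ref{main}.

\section{Background and notation}\label{2}

\subsection{Graded Lie algebras}\label{alg}
Let $G$ be a semisimple Lie group with a $|k|$--graded Lie algebra
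$\g=\g_{-k}\oplus\dots\oplus\g_k$. Complex algebras are regarded as real
ones, and $\g_i=0$ for $|i|>k$. We put
$$
\g^i=\bigoplus_{j\ge i}\g_j,\qquad \p=\g^0,\qquad \p_+=\g^1,\qquad
\g_-=\bigoplus_{j<0}\g_j,
$$
and we make the usual assumptions that $\g_{-1}$ generates $\g_-$ and
that $\g_0$ contains no simple ideal of $\g$. Subscripts $i$ and $-$ on
$\g$--valued objects denote the components in $\g_i$ and $\g_-$. The
subgroups $G_0\subset P\subset G$ are the stabilizers of the grading and
of the filtration under the adjoint action. We need the following
facts, see \cite{book}, 3.1.2 and 3.1.3.
\begin{enumerate}
\item The Killing form $B$ pairs $\g_i$ non--degenerately with
$\g_{-i}$, and $B(\g_i,\g_j)=0$ if $i+j\neq0$. In particular,
$\p^\perp=\p_+$.
\item There is a unique $E\in\g_0$ such that $\ad(E)$ is multiplication
by $i$ on each $\g_i$. By uniqueness, this {\em grading element\/} is
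fixed by $G_0$.
\item The exponential map is a diffeomorphism from $\p_+$ onto a closed
normal subgroup $P_+\subset P$, and $P=G_0\ltimes P_+$.
\end{enumerate}

\subsection{Cohomology}\label{coh}
A cochain $\Phi\in L(\Lambda^r\g_-,\g)$ is the sum of its homogeneous
components $\Phi^{(n)}$, where $\Phi^{(n)}$ maps
$\g_{i_1}\times\dots\times\g_{i_r}$ to $\g_{i_1+\dots+i_r+n}$. We call
$n$ the {\em degree}. On $Z\in\g$ and $\Phi\in L(\g_-,\g)$, the Lie
algebra differential is
$$
\partial Z(X)=[X,Z],\qquad
\partial\Phi(X,Y)=[\Phi(X),Y]+[X,\Phi(Y)]-\Phi([X,Y]).
$$
Kostant's codifferential $\partial^*$ preserves degrees and, up to
sign, is the adjoint of $\partial$ for suitable positive definite inner
products, see \cite{Kos} or \cite{book}, 3.3.1. Hence
\begin{equation}\label{adjoint}
\partial^*\partial\Phi=0\quad\text{implies}\quad\partial\Phi=0.
\end{equation}
The standing hypothesis of \cite{CSl}, Section 4, is that $H^1(\g_-,\g)$
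vanishes in positive degrees. Explicitly, it reads:
\begin{itemize}
\item[(H)] If $\Phi\in L(\g_-,\g)$ is homogeneous of degree $n>0$ and
$\partial\Phi=0$, then $\Phi=\partial Z$ for some $Z\in\g_n$.
\end{itemize}

\subsection{Parabolic geometries}\label{geom}
A {\em parabolic geometry\/} consists of a principal $P$--bundle
$\cg\to M$ and a Cartan connection $\om\in\Omega^1(\cg,\g)$. Thus each
$\om_v:T_v\cg\to\g$ is bijective, $(r^g)^*\om=\Ad(g^{-1})\circ\om$ for
the principal right action of $g\in P$, and $\om(\ze_A)=A$ for the
fundamental vector field of $A\in\p$. The curvature of $\om$ is
horizontal, so
$$
d\om(\xi,\eta)+[\om(\xi),\om(\eta)]=\ka(\om_-(\xi),\om_-(\eta))
$$
for a unique function $\ka:\cg\to L(\Lambda^2\g_-,\g)$. The geometry is
{\em normal\/} if $\partial^*\ka=0$, and {\em regular\/} if
$\ka^{(n)}=0$ for $n\le0$. (In \cite{CSl}, the word regular includes
normality.)

Let $\pi:\cg\to\cg_0=\cg/P_+$ be the projection onto the underlying
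principal $G_0$--bundle $p_0:\cg_0\to M$. For $i\le0$ put
$T^i\cg_0=T\pi(\om^{-1}(\g^i))$, so that $T^0\cg_0$ is the vertical
bundle. For $i<0$, the restriction of $\om_i$ to $\om^{-1}(\g^i)$
descends to a map $\theta_i:T^i\cg_0\to\g_i$, which is onto on each
fiber and has kernel $T^{i+1}\cg_0$. The bundle $\cg_0$ with this
filtration and the {\em frame form\/} $\theta=(\theta_i)$ is the {\em
underlying infinitesimal flag structure}.

\section{Weyl structures and scales}\label{3}

In this section, $(\cg\to M,\om)$ is an arbitrary parabolic geometry.

\subsection{Definition}\label{defweyl}
A {\em Weyl structure\/} is a smooth $G_0$--equivariant section
$\si:\cg_0\to\cg$ of $\pi$.

Let $S\in\g_0$ be an element fixed by $G_0$ such that $\ad(S)$ is
invertible on $\p_+$. Only the case $S=E$ is needed in Section
\ref{4}. An {\em $S$--form\/} is a $G_0$--invariant real one--form $\ga$
on $\cg_0$ such that $\ga(\ze_A)=B(S,A)$ for all $A\in\g_0$. For
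instance, $B(S,\tau)$ is an $S$--form whenever
$\tau\in\Omega^1(\cg_0,\g)$ is $G_0$--equivariant and satisfies
$\tau(\ze_A)=A$. This applies to principal connections on $\cg_0$, and
to $\tau=\si^*\om$ for any Weyl structure $\si$.

\begin{lem}\label{orbit}
The map $h\mapsto\Ad(h)S$ is a diffeomorphism from $P_+$ onto $S+\p_+$.
\end{lem}
\begin{proof}
For $Z=Z_1+\dots+Z_k\in\p_+$, the element $e^{\ad Z}S-S$ lies in $\p_+$,
and its component in $\g_i$ is $[Z_i,S]$ plus a polynomial in
$Z_1,\dots,Z_{i-1}$. Since $\ad(S)$ is invertible on each $\g_i$ with
$i>0$, this triangular map $\p_+\to\p_+$ has a polynomial inverse.
\end{proof}

\begin{thm}\label{dual}
For each $S$--form $\ga$, there is exactly one Weyl structure $\si$ such
that $\ga=B(S,\si^*\om)$.
\end{thm}
\begin{proof}
Since $\om$ trivializes $T\cg$ and $B$ is non--degenerate, the equation
\begin{equation}\label{eps}
\pi^*\ga=B(\ep,\om)
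\end{equation}
defines a smooth function $\ep:\cg\to\g$. The form $\pi^*\ga$ is
$P$--invariant and $\om$ is equivariant, so
$\ep(vg)=\Ad(g^{-1})\ep(v)$ for $g\in P$. Evaluating \eqref{eps} on
$\ze_A$ with $A\in\p$ gives $B(\ep,A)=B(S,A_0)=B(S,A)$. Hence $\ep$ has
values in $S+\p^\perp=S+\p_+$.

By Lemma \ref{orbit}, $\ep(v)=\Ad(h(v))S$ for a smooth map
$h:\cg\to P_+$, and $vh(v)$ is the only point of the fiber $vP_+$ at
which $\ep=S$. Therefore $\si(\pi(v))=vh(v)$ defines a smooth section
of $\pi$ with image $\ep^{-1}(S)$. This set is $G_0$--invariant, so $\si$
is a Weyl structure.

Finally, pulling back \eqref{eps} along any Weyl structure $\hat\si$
gives
$$
\ga-B(S,\hat\si^*\om)=B(\ep\circ\hat\si-S,\ \hat\si^*\om_-),
$$
since $\ep-S\in\p_+$. As $\hat\si^*\om_-$ maps each tangent space onto
$\g_-$, the right hand side vanishes if and only if
$\ep\circ\hat\si=S$, i.e.\ if and only if $\hat\si=\si$.
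\end{proof}

In particular, Weyl structures exist, because $\cg_0$ admits principal
connections.

\subsection{Example}\label{ex}
Let $S=E$ and $k\le2$, which includes the conformal and all parabolic
contact geometries. Then $\Ad(\exp(Z_1+Z_2))E=E-Z_1-2Z_2$, so the Weyl
structure determined by $\ga$ is
$$
\si(\pi(v))=v\exp\bigl(-\ep_1(v)-\tfrac12\ep_2(v)\bigr).
$$

\subsection{Bundles of scales}\label{scales}
We next deduce \cite{CSl}, Theorem 3.12. This will not be used in
Section \ref{4}. A {\em bundle of scales\/} is the principal
$\mathbb R^+$--bundle $\cl^\la=\cg_0/\ker(\la)$ defined by a homomorphism
$\la:G_0\to\mathbb R^+$ with derivative $\la'=B(S,\ )$, where $S$ lies
in the center of $\g_0$ and acts by a nonzero real scalar on each
$G_0$--irreducible component of $\p_+$. Since $\la$ is invariant under
conjugation, $S$ is fixed by $G_0$, so it is as in \ref{defweyl}.

Pulling back connection forms to $\cg_0$ identifies the principal
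connections on $\cl^\la$ with the $S$--forms. The connection induced by
the {\em Weyl connection\/} $\si^*\om_0$ becomes
$\la'\circ\si^*\om_0=B(S,\si^*\om)$. In the same way, if
$Q\cl^\la\to M$ is the bundle of principal connections on $\cl^\la$,
then the fiber of $p_0^*Q\cl^\la$ over $u\in\cg_0$ is
$$
Q_u=\{\ga\in T^*_u\cg_0:\ga(\ze_A)=B(S,A)\text{ for all }A\in\g_0\}.
$$

\begin{cor}\label{bundle}
{\rm(1)} Passing to the induced connection is a bijection from Weyl
structures to principal connections on $\cl^\la$.\newline
{\rm(2)} The formula $\ga_v\circ T_v\pi=B(S,\om_v)$ defines an
isomorphism $\cg\to p_0^*Q\cl^\la$, $v\mapsto\ga_v$, of bundles over
$\cg_0$. It takes each Weyl structure to the pullback of the
corresponding section of $Q\cl^\la$, and the action of $G_0$ to the one
induced from $\cg_0$. An element
$h=\exp(\Upsilon_1)\cdots\exp(\Upsilon_k)\in P_+$, $\Upsilon_i\in\g_i$,
acts by
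$$
(\ga_{vh}-\ga_v)(T\pi\cdot\xi)=
\la'\Bigl(\bigl(e^{-\ad\Upsilon_k}\cdots e^{-\ad\Upsilon_1}
\om_-(\xi)\bigr)_0\Bigr),\qquad\xi\in T_v\cg.
$$
\end{cor}
\begin{proof}
Part (1) is Theorem \ref{dual}. For $u=\pi(v)$, the equation
$\ga\circ T_v\pi=B(\ep,\om_v)$ matches $\ga\in T^*_u\cg_0$ bijectively
with $\ep\in\p_+^\perp=\p$, and $Q_u$ with $S+\p_+$. By equivariance of
$\om$, it matches $\ga_{vh}$ with $\Ad(h)S$ for $h\in P_+$. Letting $v$
run through local sections of $\pi$, we see from Lemma \ref{orbit} that
$v\mapsto\ga_v$ is an isomorphism. The definition gives
$\ga_{\si(u)}=B(S,\si^*\om)_u$, and $\ga_{vg}\circ Tr^g=\ga_v$ for
$g\in G_0$. Finally,
$$
(\ga_{vh}-\ga_v)(T\pi\cdot\xi)=B(\Ad(h)S-S,\om_-(\xi))=
B(S,\Ad(h^{-1})\om_-(\xi)),
$$
which is the stated formula.
\end{proof}

\section{Characterization by normal Weyl forms}\label{4}

\subsection{Definition}\label{defform}
A {\em Weyl form\/} is a $G_0$--equivariant form
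$\tau\in\Omega^1(\cg_0,\g)$ such that $\tau(\ze_A)=A$ for $A\in\g_0$, and
$\tau_i=\theta_i$ on $T^i\cg_0$ for $i<0$. Since $\theta_m$ vanishes on
$T^i\cg_0$ for $m<i$, the last condition says that
\begin{equation}\label{lead}
\tau(\xi)\equiv\theta_i(\xi)\mod\g^{i+1}\qquad
\text{for }\xi\in T^i\cg_0,\ i<0.
\end{equation}
Thus $\tau_-+\tau_0:T_u\cg_0\to\g_-\oplus\g_0$ preserves the filtrations
and is bijective on the graded pieces. So it is an isomorphism, and a
vector $\xi$ lies in $T^i\cg_0$ if and only if $\tau(\xi)\in\g^i$. In
particular, every horizontal form on $\cg_0$ factors uniquely through
$\tau_-$.

\subsection{Weyl curvature}\label{curv}
The {\em Weyl curvature\/} of $\tau$ is the two--form
$$
W^\tau(\xi,\eta)=d\tau(\xi,\eta)+[\tau(\xi),\tau(\eta)].
$$
Equivariance gives $d\tau(\ze_A,\eta)=-[A,\tau(\eta)]$, so $W^\tau$ is
horizontal. Hence
$$
W^\tau(\xi,\eta)=\ka^\tau(\tau_-(\xi),\tau_-(\eta))
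$$
for a unique function $\ka^\tau:\cg_0\to L(\Lambda^2\g_-,\g)$. The Weyl
form is called {\em normal\/} if $\partial^*\ka^\tau=0$.

\begin{thm}[\v Cap--Slov\'ak]\label{main}
Let $(\cg\to M,\om)$ be a regular normal parabolic geometry, and assume
that $H^1(\g_-,\g)$ vanishes in positive degrees. A Weyl form $\tau$ on
$\cg_0$ is normal if and only if $\tau=\si^*\om$ for some Weyl structure
$\si$. This Weyl structure is unique.
\end{thm}
\begin{proof}
For any Weyl structure $\si$, the pullback $\al=\si^*\om$ is a Weyl
form, because $T\si\cdot\xi$ is a lift of $\xi$. Pulling back the
curvature of $\om$ gives $\ka^\al=\ka\circ\si$. So $\al$ is normal, and
$\ka^\al$ has only components of positive degree.

Conversely, let $\tau$ be normal. By Theorem \ref{dual}, there is
exactly one Weyl structure $\si$ such that $\al=\si^*\om$ satisfies
$B(E,\al)=B(E,\tau)$. We have to prove that $\al=\tau$. The difference
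is horizontal, so
$$
\al-\tau=\Phi\circ\tau_-
$$
for a smooth function $\Phi:\cg_0\to L(\g_-,\g)$, and $B(E,\Phi(X))=0$
for all $X\in\g_-$. Suppose that $\Phi\neq0$, and let $n$ be the least
degree for which $\Phi^{(n)}$ does not vanish identically. By
\eqref{lead}, $n\ge1$.

Take $X\in\g_i$ and $Y\in\g_j$ with $i,j<0$, and vector fields $\xi$,
$\eta$ on $\cg_0$ such that $\tau_-(\xi)=X$ and $\tau_-(\eta)=Y$. By
\eqref{lead}, both $\tau$ and $\al$ map $\xi$ into $X+\g^{i+1}$ and
$\eta$ into $Y+\g^{j+1}$. In the identity
$$
\al([\xi,\eta])=[\al(\xi),\al(\eta)]+\xi\cdot\al(\eta)
-\eta\cdot\al(\xi)-W^\al(\xi,\eta),
$$
the last three terms lie in $\g^j$, $\g^i$, and $\g^{i+j+1}$,
respectively. Hence $\al([\xi,\eta])\equiv[X,Y]$ modulo $\g^{i+j+1}$, and
by \eqref{lead} the same holds for $\tau_-([\xi,\eta])$. Now subtract
the definitions of $W^\al(\xi,\eta)$ and $W^\tau(\xi,\eta)$:
\begin{multline*}
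\ka^\al\bigl(X+\Phi(X)_-,\,Y+\Phi(Y)_-\bigr)-\ka^\tau(X,Y)\\
=\xi\cdot\Phi(Y)-\eta\cdot\Phi(X)
+[\Phi(X),\al(\eta)]+[\tau(\xi),\Phi(Y)]-\Phi\bigl(\tau_-([\xi,\eta])\bigr).
\end{multline*}
We read this modulo $\g^{i+j+n+1}$. The functions $\Phi(X)$ and $\Phi(Y)$
have values in $\g^{i+n}$ and $\g^{j+n}$. Since $\ka^\al$ has only
positive degrees, the left hand side reduces to
$(\ka^\al-\ka^\tau)(X,Y)$. On the right, the two derivatives drop out
because $i,j\le-1$, and the other three terms reduce to
$$
[\Phi^{(n)}(X),Y]+[X,\Phi^{(n)}(Y)]-\Phi^{(n)}([X,Y]).
$$
Thus $(\ka^\al-\ka^\tau)^{(n)}=\partial\Phi^{(n)}$.

Both Weyl forms are normal, so $\partial^*\partial\Phi^{(n)}=0$. By
\eqref{adjoint} and (H), at any given point of $\cg_0$ we have
$\Phi^{(n)}=\partial Z$ for some $Z\in\g_n$. For all $X\in\g_{-n}$, the
$\g_0$--component of $\Phi(X)$ is then $[X,Z]$, and so
$$
0=B(E,\Phi(X))=B(E,[X,Z])=B([E,X],Z)=-nB(X,Z).
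$$
Hence $Z=0$. So $\Phi^{(n)}$ vanishes at every point, contrary to the
choice of $n$.
\end{proof}

\subsection{Remark}\label{exc}
The hypothesis (H) was used only in the lowest degree $n$ of $\Phi$.
Suppose that $H^1(\g_-,\g)$ is only known to vanish in degrees $\ge2$.
Then the same proof shows that a normal Weyl form $\tau$ comes from a
Weyl structure if and only if $\Phi^{(1)}=0$, where $\si$ is the Weyl
structure determined by $B(E,\tau)$. This is the variant for projective
and contact projective structures indicated in \cite{CSl}, 4.5.

\medskip

We conclude by deducing the uniqueness theorem for normal Cartan
connections, on which the second route described in the introduction
depends.

\begin{cor}\label{unique}
Assume {\rm(H)}, and let $(\cg,\om)$ and $(\cg',\om')$ be regular normal
parabolic geometries with the same underlying infinitesimal flag
structure $(\cg_0,\theta)$. Then exactly one isomorphism $F:\cg\to\cg'$
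of principal bundles covers the identity of $\cg_0$ and satisfies
$F^*\om'=\om$.
\end{cor}
\begin{proof}
Take a Weyl structure $\si'$ for $\cg'$. By Theorem \ref{main},
$(\si')^*\om'$ is a normal Weyl form, so it equals $\si^*\om$ for a
unique Weyl structure $\si$ for $\cg$. Any $F$ as in the statement must
satisfy $F^{-1}\circ\si'=\si$, and hence $F(\si(u)h)=\si'(u)h$ for
$h\in P_+$. This formula does define an isomorphism of principal
bundles. The forms $F^*\om'$ and $\om$ agree on vertical vectors and on
vectors tangent to $\si(\cg_0)$. So they agree at all points of
$\si(\cg_0)$, and by equivariance everywhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ald} T. Aldape, \emph{Weyl forms in parabolic contact
geometries}, arXiv:2608.19386.

\bibitem{Alt} J. Alt, \emph{Weyl connections and the local sphere
theorem for quaternionic contact structures}, arXiv:1003.1850.

\bibitem{CDS} D. M. J. Calderbank, T. Diemer, V. Sou\v cek,
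\emph{Ricci-corrected derivatives and invariant differential
operators}, Differential Geom. Appl. \textbf{23} (2005), 149--175,
arXiv:math/0310311.

\bibitem{Cap} A. \v Cap, \emph{On canonical Cartan connections
associated to filtered G-structures}, arXiv:1707.05627.

\bibitem{CGuo} A. \v Cap, Z. Guo, \emph{Weyl structures for path
geometries}, arXiv:2604.12846.

\bibitem{CM} A. \v Cap, T. Mettler, \emph{Geometric theory of Weyl
structures}, arXiv:1908.10325.

\bibitem{CSl} A. \v Cap, J. Slov\'ak, \emph{Weyl structures for
parabolic geometries}, Math. Scand. \textbf{93} (2003), 53--90,
arXiv:math/0001166. Numbers refer to the arXiv version.

\bibitem{book} A. \v Cap, J. Slov\'ak, \emph{Parabolic Geometries I:
Background and General Theory}, Math. Surveys Monogr. \textbf{154},
Amer. Math. Soc., Providence, RI, 2009.

\bibitem{Her} M. Herzlich, \emph{Parabolic geodesics as parallel curves
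in parabolic geometries}, arXiv:1207.4005.

\bibitem{Kos} B. Kostant, \emph{Lie algebra cohomology and the
generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961),
329--387.

\end{thebibliography}

\end{document}
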